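# Efficient estimation of the Gutenberg–Richter exponent under unknown completeness

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Gutenberg–Richter exponent *b* is measured from catalogs that lose small events, at a level that changes after every large shock. The standard remedy, b-positive, avoids the resulting bias but discards about half of the events. We show that this loss is unnecessary when the detection floor is an unknown monotone function of earlier magnitudes, elapsed times and covariates. An event is kept if the catalog has already recorded smaller events under conditions at least as adverse. This rule gives exact confidence bounds for any triggering mechanism. Under a tightness condition, it is asymptotically as precise as an estimator that knows the floor, with no smoothness or stationarity required. We also determine the most accurate confidence bounds possible under the assumption of b-positive alone, and we find the asymptotic variance of b-more-positive.

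Keywords: Scaling, Gutenberg–Richter law, Catalog incompleteness, Records, Seismic hazard

## 1. Introduction

Seismic networks had been running for only a few decades when Gutenberg and Richter found that earthquake counts fall exponentially with magnitude [1]. In their review of nonlinear physics in the Earth sciences, Kurths et al. [2] take this law as their first application. They stress that *b* must be estimated accurately, because it indicates crustal stress, and they identify missing small events as an obstacle. Their fit for California uses a fixed cutoff. The review states no theorem, and it is this treatment of scaling that we improve.

Above a known cutoff, Aki's estimator [3] is efficient. However, a large shock hides smaller ones for a time that grows with its size [4], so a fixed cutoff either biases the fit or wastes data. One response is to fit a parametric detection model [5,6]. The other is the *b-positive* estimator of van der Elst [7], which uses only positive differences of consecutive magnitudes. Differences of both signs have also been used [8], but their law depends on how the completeness level moves. Lippiello and Petrillo [9] proposed *b-more-positive*, which pairs each event with the next larger one. Mirwald et al. [10] observed numerically that its usual standard error is too small. These estimators remain the reference methods in the latest comparisons [11,12].

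We construct an estimator that needs no parametric detection model and asymptotically loses nothing. For n events with a sharp, constant floor that the analyst does not know to be constant, the comparison is as follows.

| Method | Asymptotic variance |
|---|---|
| b-more-positive (Section 3.4) | $3b^2/n$ |
| b-positive | $2b^2/n$ |
| Certified events (Section 3.2) | $b^2/n$ |
| Floor known | $b^2/n$ |

The last two rows continue to agree when the floor moves. This requires a stronger assumption than b-positive makes, and Section 3.3 proves that a stronger assumption is necessary.

Several ingredients have precedents. Monotone envelopes are classical in frontier estimation [13]. Reiß and Selk [14] combined them with martingale stopping to obtain unbiased estimates in boundary models. Bounded conditional densities replace independence in smoothed online learning [15]. Here the boundary is driven by earlier observations, and the event times may depend on earlier magnitudes in any way.

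## 2. Statistical Concepts

### 2.1 Scaling under incomplete detection

The recorded events $i=0,1,2,\dots$ have times $t_0<t_1<\cdots$, magnitudes $m_i\ge0$ and covariates $u_i\in[0,1]^d$. Larger covariates mean worse detection, for instance more noise or a greater distance from the network. The case $d=0$ is allowed, and inequalities between vectors are read coordinatewise.

Let $\mathcal F_i$ be the history up to event $i$, and let $\mathcal G_i$ be $\mathcal F_{i-1}$ together with $(t_i,u_i)$. Event 0 is treated as given. We write $\beta=b\ln10$.

**(GR)** For $i\ge1$, the density of $m_i$ given $\mathcal G_i$ is $f_i(m)\propto q_i(m)e^{-\beta m}$. The detection probability $q_i$ is $\mathcal G_i$-measurable, nondecreasing, and zero for $m<0$.

Event $i$ is *complete above* $y$ if $q_i$ is constant on $(y,\infty)$. Since $q_i$ is nondecreasing,

$$\frac{f_i(x)}{P(m_i>x\mid\mathcal G_i)}=\frac{q_i(x)e^{-\beta x}}{\int_x^\infty q_i(s)e^{-\beta s}\,ds}\le\beta, \tag{1}$$

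with equality in the complete range. In particular, $f_i\le\beta$.

The masking assumption involves a known width $w\ge0$ and two unknown functions. The baseline $\Psi_0(t,u)\ge0$ is nonincreasing in $t$ and nondecreasing in $u$. It may depend on $\mathcal F_0$, so it also covers masking by earlier seismicity. The masking function $\Psi(m,\tau,u)\le m$ is nondecreasing in $m$ and $u$, and nonincreasing in the elapsed time $\tau$. Neither function need be continuous.

**(M)** Every event satisfies $m_i\ge a_i$, and every event $i\ge1$ is complete above $a_i+w$, where

$$a_i=\max\Big\{\Psi_0(t_i,u_i),\ \max_{0\le j<i}\Psi(m_j,t_i-t_j,u_i)\Big\}. \tag{2}$$

We call $a_i$ the *floor*. For $w=0$, an event above a fixed cutoff $M_c$ has conditional mean excess $1/\beta+(a_i-M_c)_+$. The second term is the bias of the classical fit.

**Example.** Let all earthquakes, recorded or not, form a nonexplosive point process started at a finite time, with intensity $\lambda(t)\beta e^{-\beta m}$ on $m\ge0$. The rate $\lambda$ may depend on the whole past, as in the epidemic-type aftershock (ETAS) model [16]. Suppose that $(t,m)$ is missed exactly when $m<m'-\varphi(t-t')$ for some earlier earthquake $(t',m')$. Here $\varphi\ge0$ is nondecreasing and subadditive. The choice $\varphi(\tau)=0.75\log_{10}(1+\tau/10^{-6}\,\mathrm{day})$ is the empirical law of [4], regularized at $\tau=0$.

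If $(t',m')$ is itself hidden by $(t'',m'')$, subadditivity gives $m''-\varphi(t-t'')>m'-\varphi(t-t')$. By induction, only recorded events determine the floor $a(t)$. Passing to the recorded history therefore replaces $\lambda(t)$ by its conditional expectation [17] and leaves the factor $e^{-\beta m}\mathbf 1\{m\ge a(t)\}$ unchanged. Thus (GR) and (M) hold with $d=w=0$.

### 2.2 Certified events

Each recorded event shows that the floor was no higher than its magnitude. Monotonicity transfers this information to all milder conditions. With $\min\emptyset=\infty$, define

$$B_i=\min\{m_k:\ k<i,\ u_k\ge u_i\},$$

$$A_{ij}=\min\Big(\{m_j\}\cup\{m_k:\ l<k<i,\ m_l\ge m_j,\ t_k-t_l\le t_i-t_j,\ u_k\ge u_i\}\Big),$$

$$\hat a_i=\max\Big\{B_i,\ \max_{j<i}A_{ij}\Big\}. \tag{3}$$

In $A_{ij}$, event $k$ was recorded at least as soon after a shock at least as large as $j$. Event $i$ is *certified* if $m_i>\hat a_i+w$. The estimator is

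$$\hat\beta_n=\frac{N_n}{\sum_{i=1}^n(m_i-\hat a_i-w)_+},\qquad N_n=\#\{1\le i\le n:\ m_i>\hat a_i+w\}. \tag{4}$$

Replacing $\hat a_i$ by $m_{i-1}$ gives b-positive with offset $w$, which we mark with a superscript $+$. Replacing it by $a_i$ gives the *oracle*, which we mark with a superscript $\circ$.

**Lemma 1.** *The level $\hat a_i$ is $\mathcal G_i$-measurable, and $a_i\le\hat a_i$ under (M). If $d=0$, then $\hat a_i\le m_{i-1}$, so every event used by b-positive is certified.*

*Proof.* Formula (3) does not involve $m_i$. For $k$ as in $B_i$, we have $\Psi_0(t_i,u_i)\le\Psi_0(t_k,u_k)\le m_k$. For $(l,k)$ as in $A_{ij}$,

$$\Psi(m_j,t_i-t_j,u_i)\le\Psi(m_l,t_k-t_l,u_k)\le a_k\le m_k .$$

Together with $\Psi\le m$, this gives $a_i\le\hat a_i$.

If $d=0$, both $B_i$ and $A_{i,i-1}$ are at most $m_{i-1}$. For $j<i-1$, the pair $(l,k)=(j,i-1)$ gives $A_{ij}\le m_{i-1}$. ∎

### 2.3 Records of dependent sequences

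A point $\xi_r\in\mathbb R^p$ of a sequence is a *record* if no earlier point satisfies $\xi_s\ge\xi_r$. We will trace rejected events to records, so we need to count records without assuming independence.

**Lemma 2.** *Let points $\xi_r$ and events $\Gamma_r$, $1\le r\le N$, be adapted to a filtration $(\mathcal H_r)$. Suppose that $\xi_r$ lies in a fixed box $Q\subset\mathbb R^p$ on $\Gamma_r$, and that*

$$P(\xi_r\in A,\ \Gamma_r\mid\mathcal H_{r-1})\le D\,|A|/|Q|$$

*for all Borel sets $A\subset Q$. Then the expected number of records at which $\Gamma_r$ occurs is at most $(2^p+p)(ND)^{p/(p+1)}$.*

*Proof.* Rescale $Q$ to the unit cube. If $ND<1$, take $A=Q$. Otherwise put $h=(ND)^{-1/(p+1)}\le1$ and $\mathbf h=(h,\dots,h)$. Let $U_r$ be the set of points lying below some $\xi_s$ with $s<r$. This set is closed downwards and is known at step $r-1$. A record lies outside $U_r$, and there are two cases.

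Suppose that $\xi_r-\mathbf h\in U_r$. Shifting a downward-closed set by $h$ along one axis adds length at most $h$ on each parallel line. Shifting along each axis in turn shows that $(U_r+\mathbf h)\setminus U_r$ has volume at most $ph$ inside $Q$. The expected number of these records is at most $NDph$.

Suppose that $\xi_r-\mathbf h\notin U_r$. Then the cube with corners $\xi_r-\mathbf h$ and $\xi_r$ is disjoint from $U_r$ and contained in $U_{r+1}$. These cubes are therefore pairwise disjoint. They lie in $[-h,1]^p$, so there are at most $(2/h)^p$ of them.

Adding the two bounds proves the lemma. ∎

## 3. Applications to Earthquake and Landslide Catalogs

### 3.1 Exact confidence bounds

Let $y_i\in[0,\infty]$ be $\mathcal G_i$-measurable thresholds. Let $Y_1,Y_2,\dots$ be the successive excesses $m_i-y_i$ of the events with $m_i>y_i$. Put $S_k=Y_1+\dots+Y_k$, and let $g_k(\alpha)$ be the $\alpha$-quantile of the Gamma$(k,1)$ law. For $k$ fixed in advance, define

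$$\underline\beta_k=g_k(\alpha)/S_k,\qquad \overline\beta_k=g_k(1-\alpha)/S_k .$$

If fewer than $k$ excesses are available, set these bounds to $0$ and $\infty$. The next theorem is a form of Doob's optional skipping principle.

**Theorem 1.** *Assume (GR).*

*(a) For any such thresholds, $P(\beta<\underline\beta_k)\le\alpha$.*

*(b) If every event is complete above $y_i$, the excesses form an initial segment of a sequence of independent exponential variables of rate $\beta$. Hence $P(\beta>\overline\beta_k)\le\alpha$.*

*(c) If $y_i\le m_{i-1}+w$ for all $i$, there are almost surely infinitely many excesses.*

*In particular, under (M) with $d=0$, the certified excesses satisfy $2\beta S_k\sim\chi^2_{2k}$ exactly, and $(k-1)/S_k$ is unbiased for $k\ge2$.*

*Proof.* If the $r$-th excess occurs at event $i$, let $E_r$ be the integral of the hazard in (1) from $y_i$ to $m_i$. If it never occurs, let $E_r$ be a fresh standard exponential variable.

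Given $\mathcal G_i$ and $m_i>y_i$, the integrated hazard is standard exponential. The event that exactly $r-1$ excesses precede $i$ belongs to $\mathcal G_i$, and it is enough to know $\mathcal G_i$ to read off $E_1,\dots,E_{r-1}$ on that event. Summing over $i$ shows that $E_r$ is standard exponential and independent of its predecessors. By (1), $\beta Y_r\ge E_r$, with equality under completeness. This proves (a) and (b).

For (c), inequality (1) gives

$$P(m_i>m_{i-1}+w\mid\mathcal G_i)\ge e^{-\beta w}P(m_i>m_{i-1}\mid\mathcal G_i).$$

By the conditional Borel–Cantelli lemma, it suffices to show that $\sum_iP(m_i>m_{i-1}\mid\mathcal G_i)$ diverges almost surely. Where it converges, the same lemma shows that the magnitudes eventually stop increasing, so they are bounded. But each term is at least $e^{-\beta m_{i-1}}$ by (1), which is a contradiction.

The last assertion follows from (b), (c) and Lemma 1. ∎

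**Certification gives exact confidence bounds for any triggering mechanism. Without covariates, it never has fewer events to work with than b-positive.**

### 3.2 Efficiency under unknown masking

Put $\tau_i=t_i-t_{i-1}$, in any fixed unit. Suppose that $(\tau_i,u_i)$ has a density $\kappa_i$ given $\mathcal F_{i-1}$, and let $\lambda_i=\kappa_i(\tau_i,u_i)$ be its realized value. Call event $i$ *$K$-regular* if $\beta m_i$, $\tau_i$ and $\lambda_i$ are all at most $K$. Let $\eta_n(K)$ be the expected fraction of the events $1,\dots,n$ that are not $K$-regular.

**(T)** These densities exist, and $\lim_{K\to\infty}\limsup_{n\to\infty}\eta_n(K)=0$.

Every stationary catalog with such densities satisfies (T), because the three variables then have laws independent of $i$. No mixing is needed. In the next theorem the law of the catalog, including $\Psi_0$ and $\Psi$, may change with $n$ while $\beta$ stays fixed. The conclusions are therefore uniform over the unknown functions.

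**Theorem 2.** *Assume (GR) and the existence of the densities $\kappa_i$. Put $\rho_n=n^{-1}E\,\#\{1\le i\le n:m_i<\hat a_i\}$.*

*(a) There is a constant $C$, depending only on $d$, such that for all $K,K'\ge1$ and integers $1\le L\le n$,*

$$\rho_n\le\eta_n(K)+\frac{CK^3}{L^{1/(d+2)}}+(L+1)\,\eta_n(K')+\frac{CK'^4L^2}{n^{1/(d+4)}}. \tag{5}$$

*In particular, (T) implies $\rho_n\to0$.*

*(b) Assume also (M) and (T). If $w>0$, assume that $q_i(a_i+x)\ge q_*(x)>0$ for all $x>0$, for some fixed function $q_*$. Then $\sqrt n(\hat\beta_n-\hat\beta_n^\circ)\to0$ in probability. For $w=0$,*

$$\sqrt n\,(\hat\beta_n-\beta)\ \Rightarrow\ \mathcal N(0,\beta^2). \tag{6}$$

The variance in (6) is the information bound. Indeed, if the floors and the conditional laws of $(t_i,u_i)$ are disclosed, the likelihood of $\beta$ is that of $n$ independent exponential variables.

*Proof of (a).* The first $L$ indices contribute at most $L/n$, which the last term of (5) absorbs. For $i>L$ and $1\le\ell\le L$, set

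$$\xi_i^\ell=\big(m_{i-\ell},\ -(t_i-t_{i-\ell}),\ u_i,\ -m_i\big)\in\mathbb R^{d+3}.$$

*Reduction to records.* We claim that $m_i<\hat a_i$ forces one of two alternatives:

- (I) No $k$ with $i-L\le k<i$ has $u_k\ge u_i$ and $m_k\le m_i$.
- (II) For some $\ell\le L$, the point $\xi_i^\ell$ is a record of the sequence $(\xi_k^\ell)_{k>L}$.

Suppose that both fail, and take $k$ violating (I). Then $B_i\le m_k\le m_i$. For every $j<i-L$, the pair $(j,k)$ is admissible in $A_{ij}$, so $A_{ij}\le m_i$. This handles all old shocks at once, however large they are.

For $j=i-\ell$ with $\ell\le L$, some $k'<i$ has $\xi_{k'}^\ell\ge\xi_i^\ell$. The pair $(k'-\ell,k')$ is then admissible in $A_{ij}$, and $m_{k'}\le m_i$. Hence $\hat a_i\le m_i$, which proves the claim.

*Counting (I).* Split $1,\dots,n$ into at most $2n/L$ consecutive blocks of length at most $L$. Under (I), the point $(u_i,-m_i)$ is a record within its block.

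If event $i$ is $K$-regular, this point lies in a box of volume $K/\beta$. Its density given $\mathcal F_{i-1}$, restricted to that event, is at most

$$\beta\int_0^K\kappa_i\,\mathbf 1\{\kappa_i\le K\}\,d\tau\le\beta K^2 .$$

Apply Lemma 2 in each block with $p=d+1$ and $D=K^3$. Adding the events that are not $K$-regular gives the first two terms of (5).

*Counting (II).* Discard every $i$ for which one of the events $i-L,\dots,i$ is not $K'$-regular. This gives the third term of (5).

Now fix $\ell$, and let $\Gamma_i$ be the event that $i-\ell,\dots,i$ are all $K'$-regular. On $\Gamma_i$, the point $\xi_i^\ell$ lies in a box of volume $\ell K'^3/\beta^2$.

Given $\mathcal F_{i-1}$, the last $d+2$ coordinates of $\xi_i^\ell$ are a translate of $(-\tau_i,u_i,-m_i)$. On $\{\lambda_i\le K'\}$ their density is at most $\beta K'$. The first coordinate has density at most $\beta$ given $\mathcal F_{i-\ell-1}$. Conditioning twice and using Fubini's theorem gives

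$$P(\xi_i^\ell\in A,\ \Gamma_i\mid\mathcal F_{i-\ell-1})\le\beta^2K'\,|A| .$$

Split the indices into residue classes modulo $\ell+1$. Within a class, all points before $\xi_i^\ell$ are $\mathcal F_{i-\ell-1}$-measurable. Lemma 2 therefore applies with $p=d+3$, $D=\ell K'^4$ and $N\le n/(\ell+1)$.

A record of the whole sequence is a record of its class. Thus lag $\ell$ contributes at most $(\ell+1)(2^{d+3}+d+3)(nK'^4)^{(d+3)/(d+4)}$ expected records. Since $\sum_{\ell\le L}(\ell+1)\le2L^2$, this gives the last term of (5).

Under (T), choose $K$, then $L$, then $K'$, and finally $n$ large. Each term in turn becomes small.

*Proof of (b).* We first show that $E(N_n^\circ-N_n)=o(n)$. For $w=0$ this expectation equals $n\rho_n$. For $w>0$ and $m\ge a_i+x$, we have $f_i(m+w)\le f_i(m)/q_*(x)$. Together with $f_i\le\beta$, this gives

$$P(a_i+w<m_i\le\hat a_i+w\mid\mathcal G_i)\le\beta x+\frac{P(m_i<\hat a_i\mid\mathcal G_i)}{q_*(x)} .$$

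Average over $i$, let $n\to\infty$, and then let $x\to0$.

Next, put $y_i=\hat a_i+w$ and

$$X_i=\mathbf 1\{m_i>y_i\}\,\big(\beta(m_i-y_i)-1\big).$$

Define $X_i^\circ$ in the same way with $y_i^\circ=a_i+w\le y_i$. Both sequences are martingale differences. Let $P_i$ and $P_i^\circ$ be the probabilities, given $\mathcal G_i$, of exceeding the two thresholds. The lack of memory of the exponential law gives

$$E(X_i^2\mid\mathcal G_i)=E(X_iX_i^\circ\mid\mathcal G_i)=P_i,\qquad E\big((X_i^\circ)^2\mid\mathcal G_i\big)=P_i^\circ .$$

The partial sums $M_n$ and $M_n^\circ$ therefore satisfy

$$E(M_n-M_n^\circ)^2=E(N_n^\circ-N_n)=o(n),\qquad E(M_n^\circ)^2\le n .$$

By (1) and $m_i\ge a_i$, we have $P_i^\circ\ge e^{-\beta w}$. Hence $N_n^\circ\ge e^{-\beta w}n-O_P(\sqrt n)$, and $N_n/N_n^\circ\to1$ in probability. Finally,

$$\hat\beta_n-\beta=-\frac{\beta M_n}{N_n+M_n},$$

and the same identity holds for the oracle. The two estimators thus differ by $o_P(n^{-1/2})$.

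For $w=0$, the oracle uses $n$ independent exponential variables by Theorem 1. The central limit theorem gives (6). ∎

To compare with b-positive, let $d=0$ and suppose that $N_n^+/n\to p_+>0$ in probability. Theorem 1 and the central limit theorem for random sums give b-positive the asymptotic variance $\beta^2/(p_+n)$. For $w=0$, certification multiplies this variance by $p_+$.

For a constant floor $a$ and a fixed detection curve of any width, the ratio of the variances is $E\,e^{-\beta(m_1-a)}$. By (1) it is at most $1/2$, with equality for $w=0$.

**Not knowing the masking law costs nothing to first order. When the floor is constant, certification at least halves the variance of b-positive.**

### 3.3 What the assumption of b-positive allows

Let $d=0$. Let $\mathcal P_+$ contain all laws satisfying (GR) in which each event $i\ge1$ is complete above $m_{i-1}+w$. This is the assumption behind b-positive. By Lemma 1, it is weaker than (M).

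A confidence bound is *valid* on a class of laws if its error probability is at most $\alpha$ for every law in the class. Let $z$ be the standard normal $(1-\alpha)$-quantile.

**Theorem 3.**

*(a) Let $U$ be an upper bound that is valid on $\mathcal P_+$ and is computed from the catalog up to the $k$-th b-positive excess. For every $P\in\mathcal P_+$ with exponent $\beta$, and every $\beta'>\beta$,*

$$P(U<\beta')\le P(\overline\beta_k^+<\beta').$$

*(b) Let $w=0$. Let $P$ satisfy (GR), (M) and (T), with $N_n^+/n\to p_+>0$ in probability. Take deterministic $k_n\sim n$ and $k_n^+\sim p_+n$ such that $P(N_n\ge k_n,\ N_n^+\ge k_n^+)\to1$. Compute the certified lower bound $\underline\beta_{k_n}$ and the b-positive upper bound $\overline\beta^+_{k_n^+}$ from the first $n$ events. Both are valid on all of $\mathcal P_+$, and under $P$,*

$$\sqrt n(\underline\beta_{k_n}-\beta)\Rightarrow\mathcal N(-z\beta,\ \beta^2),\qquad \sqrt n(\overline\beta^+_{k_n^+}-\beta)\Rightarrow\mathcal N\Big(\frac{z\beta}{\sqrt{p_+}},\ \frac{\beta^2}{p_+}\Big). \tag{7}$$

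*For $h>0$, no lower bound valid on $\mathcal P_+$ and based on $n$ events excludes $\beta-h/\sqrt n$ with larger limiting probability. No such upper bound excludes $\beta+h/\sqrt n$ with larger limiting probability.*

*(c) Let $P$ be a catalog with independent exponential magnitudes on $[0,\infty)$, $m_0>0$, and $\tau_i=m_{i-1}$. The restriction on upper bounds in (b) holds at $P$, with $p_+=1/2$, even if validity is required only under (GR) and (M) with $w=0$. Thus the densities in (T) cannot be dispensed with.*

*Proof of (a).* Put $y=m_{i-1}+w$. Define $P'$ by keeping the conditional laws of the times and replacing $f_i$ by

$$f_i'(m)=\begin{cases}f_i(m),&m\le y,\\[2pt] P(m_i>y\mid\mathcal G_i)\,\beta'e^{-\beta'(m-y)},&m>y.\end{cases} \tag{8}$$

The function $e^{\beta'm}f_i'(m)$ is nondecreasing below $y$, jumps upwards at $y$, and is constant afterwards. Hence $P'\in\mathcal P_+$, with exponent $\beta'$.

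By Theorem 1(c), the $k$-th excess occurs under both laws. Up to that event,

$$dP/dP'=(\beta/\beta')^k\,e^{(\beta'-\beta)S_k^+}.$$

The event $\{U<\beta'\}$ has $P'$-probability at most $\alpha$. By the Neyman–Pearson lemma, its $P$-probability is at most that of $\{\beta'S_k^+>g_k(1-\alpha)\}$. The latter event is $\{\overline\beta_k^+<\beta'\}$.

*Proof of (b).* Validity follows from Theorem 1(a) and (b). Suitable $k_n$ exist by Theorem 2. The limits (7) follow from the normal approximation of the Gamma law.

For optimality of the upper bound, choose $k_n'\sim p_+n$ with $P(N_n^+<k_n')\to1$. Replace a competing bound by $\infty$ whenever $N_n^+\ge k_n'$. The modified bound is valid, depends only on the catalog up to the $k_n'$-th excess, and equals the original with probability tending to one. Apply (a) with $\beta'=\beta+h/\sqrt n$, and note that $\overline\beta^+_{k_n'}$ has the second limit in (7).

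For the lower bound, keep the floors and the conditional laws of the times, and change the exponent to $\beta''=\beta-h/\sqrt n$. The new law $P''$ belongs to $\mathcal P_+$ by Lemma 1. On $n$ events, $dP/dP''$ is decreasing in $S_n^\circ$. By the Neyman–Pearson lemma, no valid lower bound excludes $\beta''$ more often than $\underline\beta_n^\circ$. That bound has the first limit in (7).

*Proof of (c).* The argument for upper bounds used only $N_n^+/n\to p_+$ and validity at $P'$. It therefore suffices, for fixed $n$, to approximate $P'$ in total variation by mixtures of laws satisfying (M) with exponent $\beta'$.

Write $f'(\cdot\mid x)$ for (8) when $m_{i-1}=x$. Since $e^{\beta'm}f'(m\mid x)$ is nondecreasing and is constant beyond $x$, this density is a mixture of rate-$\beta'$ exponential densities whose starting points lie in $[0,x]$. Call the mixing law $G_x$.

Divide $[0,\infty)$ into cells of length $\varepsilon$. On the cell with left endpoint $x$, let the function $\psi$ take a constant value drawn from $G_x$, independently for each cell. Set $\Psi_0=0$ and

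$$\Psi(m,\tau)=\begin{cases}m,&\tau<m,\\ \psi(m),&\tau=m,\\ 0,&\tau>m.\end{cases}$$

Because $0\le\psi(m)\le m$, this function has the required monotonicity. With $\tau_i=m_{i-1}$, it gives $a_i=\psi(m_{i-1})$.

Now average over $\psi$. Until two magnitudes share a cell, each step uses a fresh draw and has density $f'(\cdot\mid x)$, where $x$ is the left endpoint of the cell of $m_{i-1}$. By (8), this density is within $3\beta'\varepsilon$ of $f'(\cdot\mid m_{i-1})$ in $L^1$. A cell is shared with probability at most $n^2\beta'\varepsilon$. Letting $\varepsilon\to0$ completes the proof. ∎

The distance between the limiting means in (7) is $(1+\sqrt{p_+})/2$ times the corresponding distance for the b-positive interval. For a complete catalog this factor is about $0.85$.

**Under its own assumption, the upper bound of b-positive cannot be improved. Its lower bound can, and certification achieves the full improvement on catalogs with sharp masking that satisfy (T).**

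### 3.4 The variance of b-more-positive

We use the definition in [10], with offset $\delta\ge0$. Let $J(i)$ be the first $j>i$ with $m_j>m_i+\delta$, and put $Z_i=m_{J(i)}-m_i-\delta$. The estimator $\hat\beta_n^{++}$ is the reciprocal of the mean of those $Z_i$ with $i\ge1$ and $J(i)\le n$.

**Theorem 4.** *For independent exponential magnitudes of rate $\beta$, and $\theta=e^{-\beta\delta}$,*

$$\sqrt n(\hat\beta_n^{++}-\beta)\Rightarrow\mathcal N\big(0,\ \beta^2(1+3/\theta-\theta)\big).$$

*For every offset, this variance exceeds the value $2\beta^2/\theta$ of b-positive.*

*Proof.* Take $\beta=1$ and extend the sequence to all integers. The variables

$$W_j=\sum_{i<j}\mathbf 1\{J(i)=j\}(Z_i-1)$$

are stationary ergodic martingale differences. Condition on the past before $j$ and on $J(i)=J(k)=j$. Then one of $Z_i,Z_k$ is standard exponential and the other exceeds it by a constant, so $(Z_i-1)(Z_k-1)$ has mean 1. By stationarity,

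$$\sigma^2:=EW_j^2=\sum_{i,k<j}P\big(J(i)=J(k)=j\big)=1+2\sum_{\ell\ge1}P\big(J(0)=J(\ell)\big). \tag{9}$$

The variables $V_i=e^{-m_i}$ are uniform on $(0,1)$. The equality $J(0)=J(\ell)$ holds exactly when two conditions are met. First, $V_1,\dots,V_\ell\ge\theta V_0$. Second, the first later value below $\theta\max(V_0,V_\ell)$ also lies below $\theta\min(V_0,V_\ell)$. Therefore

$$P\big(J(0)=J(\ell)\big)=E\Big[\mathbf 1\{V_\ell\ge\theta V_0\}\,(1-\theta V_0)^{\ell-1}\,\frac{\min(V_0,V_\ell)}{\max(V_0,V_\ell)}\Big].$$

Summing over $\ell$ gives

$$\int_0^1\frac1{\theta v}\Big(\int_{\theta v}^v\frac sv\,ds+\int_v^1\frac vs\,ds\Big)dv=\frac{3-\theta^2}{2\theta}.$$

Thus $\sigma^2=1+3/\theta-\theta$. The convergence of the nonnegative series (9) also shows that $W_j$ is the $L^2$ limit of its finite truncations, which justifies the computation.

The central limit theorem for stationary ergodic martingale differences [18] gives $n^{-1/2}\sum_{j=1}^nW_j\Rightarrow\mathcal N(0,\sigma^2)$. The part of $W_j$ coming from $i\le0$ is again a martingale difference. Its variance is a tail of (9), which tends to zero as $j\to\infty$. These parts therefore sum to $o_P(\sqrt n)$.

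Finally, $P(J(0)>r)=E(1-\theta V_0)^r\le1/(\theta(r+1))$. In expectation, only $O(\log n)$ of the $n$ events lack a partner. Taking the reciprocal of the mean yields the stated limit.

For b-positive, $p_+=\theta/2$. The difference of the two variances is $1+1/\theta-\theta\ge1$. ∎

**With zero offset, b-more-positive uses twice as many differences as b-positive but has 50% more variance. Its usual standard error is too small by a factor $\sqrt3$, which explains the observation in [10].**

### 3.5 Landslide inventories

Suppose that landslide areas have a density proportional to $x^{-s}$, multiplied by a nondecreasing mapping probability. With $m=\ln x$, this is (GR) with $\beta=s-1$. Let the floor be a bounded, nondecreasing function $\Psi_0(u)$ of covariates such as image resolution, with completeness above $\Psi_0(u)+w$. There is no masking, so we take $\hat a_i=B_i$. Theorem 1 applies unchanged.

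Now $m_i<\hat a_i$ implies that $(u_i,-m_i)$ is a record. Suppose that the conditional densities of the $u_i$ are uniformly bounded. In expectation, at most one of the $n$ values $m_i$ exceeds $\sup\Psi_0+w+\beta^{-1}\ln n$. Lemma 2 with $p=d+1$ and $D=O(\log n)$ gives

$$n\rho_n=O\big((n\log n)^{(d+1)/(d+2)}\big).$$

The proof of Theorem 2(b), with the same condition on $q_*$, then shows that $1+\hat\beta_n$ is asymptotically equivalent to the oracle estimator of $s$.

**Inventories of unequal quality can be pooled without knowing their cutoffs and without first-order loss.**

## 4. Outlook

Monotonicity of the detection floor is enough to estimate the scaling exponent as precisely as if the floor were known. The results are theoretical and have not been tested on catalogs. Several problems remain open.

- The upper confidence bound based on certification needs a hard floor and a known width $w$. One spuriously small magnitude can violate (M). Detection curves without a hard floor, and masking by unrecorded events without subadditivity, are covered only when Theorem 1(a) or Theorem 3 applies. A version based on low quantiles would be useful.
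- Inequality (5) is crude. For $d=0$ and exponentially decaying $\eta_n(K)$, it gives $\rho_n=O(n^{-1/20})$ up to logarithms, and we do not claim that this rate is sharp. In practice, the gain over b-positive can be read from the observed counts $N_n$ and $N_n^+$.
- We have treated continuous magnitudes and a constant exponent. Rounding, a tapered upper tail [12], and masking that depends on the distance between events require further work.
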